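\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\Ws}{W^{s,\frac{2}{s}}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dist}{\operatorname{dist}}

\title[Limits of conformal immersions via parallel transport]{Limits of conformal immersions with small fractional normal curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schikorra proved that a weak $W^{1,2}$-limit of conformal immersions of a disc is either constant or almost everywhere a conformal immersion, provided that a scale-invariant curvature quantity of order $s\in(\frac12,1]$ stays small along the sequence. We give a short and elementary proof of this theorem for the whole range of $s$.

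We contract the field of tangent planes to a single plane by averaging, and obtain a controlled frame by solving a linear ordinary differential equation along the contraction. In this frame the alternative between collapse and immersion is Hurwitz's theorem. No Coulomb gauge, continuity method, Wente inequality or commutator estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B\subset\R^2$ be an open disc. A map $\Phi\in C^\infty(\overline B,\R^3)$ is a conformal immersion if
\[
\partial_\alpha\Phi=e^{\lambda}e_\alpha,\qquad \alpha=1,2,
\]
for a smooth function $\lambda$ and a smooth orthonormal pair $e_1,e_2$ on $\overline B$. Its unit normal is $u=e_1\wedge e_2$, and its total curvature is
\[
\mathcal W_{1,2}(\Phi;B):=\int_B|\nabla u|^2 .
\]
If $\mathcal W_{1,2}$ is small along a sequence of conformal immersions, then a weak $W^{1,2}$-limit is either constant or a locally bi-Lipschitz conformal immersion. This goes back to Toro \cite{T94}, M\"uller and \v{S}ver\'ak \cite{MS95} and H\'elein \cite[Theorem 5.1.1]{H02}; see \cite{KL12} for the size of the threshold.

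With a view to nonlocal curvature energies, Schikorra \cite{S21} introduced for $s\in(\frac12,1)$ the quantity
\[
\mathcal W_{s,\frac2s}(\Phi;B):=\int_B\int_B\frac{|u(x)\wedge u(y)|^{\frac2s}}{|x-y|^4}\,dx\,dy .
\]
The purpose of this note is to give a simple proof of his main result, \cite[Theorem 1.3]{S21}.

\begin{theorem}[Schikorra]\label{th:main}
To every $s\in(\frac12,1]$ corresponds an $\eps_s>0$ with the following property. Let $B\subset \R^2$ be a disc, and let $\Phi_k\in C^\infty(\overline B,\R^3)$ be conformal immersions that converge to $\Phi$ weakly in $W^{1,2}(B,\R^3)$ and satisfy
\[
\sup_k\mathcal W_{s,\frac2s}(\Phi_k;B)<\eps_s .
\]
If $\Phi$ is not constant, then there are $\lambda\in W^{1,2}_{loc}(B)$ and an orthonormal pair $e_1,e_2\in \Ws_{loc}(B,\mathbb S^2)$ such that
\[
\partial_\alpha\Phi=e^\lambda e_\alpha\quad\text{a.e. in }B,\qquad\alpha=1,2.
\]
\end{theorem}

The only earlier proof that we know is the original one, which follows H\'elein's scheme. A first continuity argument compares $\mathcal W_{s,\frac2s}$ with the Sobolev seminorm of $u$. A second one produces a controlled Coulomb frame; it relies on a fractional Wente inequality and on commutator estimates, proved by means of Littlewood--Paley theory and Triebel--Lizorkin spaces. The Moser--Trudinger inequality then enters the passage to the limit. We use none of these steps.

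We work with the tangent projection $P=I-u\otimes u$ instead of $u$. It takes values in the compact manifold $\G\subset\R^{3\times3}$ of orthogonal projections of rank two. In the Euclidean matrix norm, $|P(x)-P(y)|^2=2|u(x)\wedge u(y)|^2$ and $|\nabla P|^2=2|\nabla u|^2$. So the curvature quantity is itself a Sobolev seminorm:
\begin{equation}\label{eq:WP}
[P]_{\Ws(B)}^{\frac2s}=2^{\frac1s}\,\mathcal W_{s,\frac2s}(\Phi;B),\qquad s\in(\tfrac12,1].
\end{equation}
As in \cite{H02,S21}, the central step is a lifting theorem. By a \emph{frame} for $P$ we mean a map $f=(f_1,f_2)$ into $\R^{3\times2}$ with $f^Tf=I$ and $ff^T=P$.

\begin{theorem}\label{th:lift}
To every $s\in(\frac12,1]$ corresponds a $\delta_s\in(0,1]$ such that each $P\in C^\infty(\overline B,\G)$ with $[P]_{\Ws(B)}\le\delta_s$ has a frame $f\in C^\infty(\overline B,\R^{3\times 2})$ with
\begin{equation}\label{eq:lift}
[f]_{\Ws(B)}^{\frac2s}+\|\langle f_1,\nabla f_2\rangle\|_{L^2(B)}^2\aleq[P]_{\Ws(B)}^{\frac2s}.
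\end{equation}
\end{theorem}

This takes the place of \cite[Theorem 1.5]{S21}. It asks for less, since $f$ need not be a Coulomb frame (but see Remark~\ref{re:coulomb}). We can therefore construct $f$ directly: we average $P$ over larger and larger discs until it becomes constant, and transport a constant frame back along this homotopy. Both terms in \eqref{eq:lift} are then controlled by one formula, \eqref{eq:twopoint}, which compares the frame at two points. With this frame in hand, we factor
\[
\partial_1\Phi-i\partial_2\Phi=h\,e^{w}\,(f_1-if_2),
\]
where $w$ is bounded in $W^{1,2}$ and $h$ is holomorphic without zeros. A limit of such functions $h$ vanishes everywhere or nowhere, and this is the alternative in Theorem~\ref{th:main}.

The individual devices are known from other settings. Averaging a map of small mean oscillation and projecting back to the target is due to Schoen and Uhlenbeck \cite{SU83}; see also \cite{BN95}. The transport equation is Kato's \cite{K50}. Our frame is an elementary relative of Tao's caloric gauge \cite{T04}, where a constant frame is transported along the harmonic map heat flow. A similar integration over scales gives the phase in Mironescu's factorization of $\mathbb S^1$-valued maps \cite{M10}. Projection-valued maps are also used by Appolloni and Sharp \cite{AS25}, who reprove H\'elein's lifting lemma for $s=1$ by means of a Coulomb gauge and Hardy--BMO duality. The factorization above is the similarity principle for generalized analytic functions \cite{V62}; it plays the role of the splitting of $\lambda$ into a harmonic and a controlled part in \cite{H02,KL12,S21}. What we add is the observation that, under Schikorra's hypothesis, the transported frame satisfies \eqref{eq:lift} for elementary reasons.

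The dimension of the target matters only in \eqref{eq:WP}. If the smallness assumption is placed on the tangent projections, the same proof works in $\R^m$, with constants depending also on $m$.

Section~\ref{s:ingredients} states the two estimates that we need. Theorem~\ref{th:lift} is derived from them in Section~\ref{s:lift}, and Theorem~\ref{th:main} in Section~\ref{s:limit}. The two estimates are proved in Sections~\ref{s:contraction} and~\ref{s:segment}.

\section{Technical ingredients}\label{s:ingredients}

For $s\in(0,1)$ we write
\[
[v]_{\Ws(B)}:=\left(\int_B\int_B\frac{|v(x)-v(y)|^{\frac2s}}{|x-y|^4}\,dx\,dy\right)^{\frac s2},
\]
and $[v]_{W^{1,2}(B)}:=\|\nabla v\|_{L^2(B)}$. Vectors and matrices carry the Euclidean norm, and constants in $\aleq$ depend only on $s$. Theorems~\ref{th:main} and~\ref{th:lift} are invariant under translations and dilations of the domain, so we take $B=B(0,1)$ unless we say otherwise.

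The curvature of a field of planes is quadratic in its derivatives. A frame transported along a homotopy $\Pi$ should therefore be controlled by the integral of $|\nabla\Pi|^2$ along the homotopy. The first ingredient bounds this integral, and it is the reason for the restriction $s>\frac12$.

\begin{proposition}\label{pr:contraction}
Let $s\in(\frac12,1)$ and $P\in C^\infty(\overline B,\G)$. If $[P]_{\Ws(B)}$ is sufficiently small in terms of $s$, then there is $\Pi\in C^\infty(\overline B\times[0,1],\G)$ such that $\Pi(\cdot,0)=P$, the map $\Pi(\cdot,1)$ is constant, and the function
\begin{equation}\label{eq:b}
b(x):=\int_0^1|\nabla_{x,t}\Pi(x,t)|^2\,dt
\end{equation}
satisfies
\[
b(x)^2\aleq\int_B\frac{|P(x)-P(y)|^{\frac2s}}{|x-y|^4}\,dy\qquad\text{for all }x\in B.
\]
\end{proposition}

The second ingredient converts a bound along line segments into a fractional Sobolev estimate. For a Borel function $b\ge0$ on a disc, put
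\[
b^*(x,y):=b(x)+b(y)+\int_0^1b(x+\tau(y-x))\,d\tau .
\]

\begin{proposition}\label{pr:segment}
For $s\in(0,1)$, any disc $B$ and any Borel function $b:B\to[0,\infty)$,
\begin{equation}\label{eq:segment}
\int_B\int_B\frac{\min\{1,|x-y|\,b^*(x,y)\}^{\frac2s}}{|x-y|^4}\,dx\,dy\aleq\|b\|_{L^2(B)}^2 .
\end{equation}
In particular, every $v\in W^{1,2}(B,\R^N)$ with $|v|\le2$ satisfies
\begin{equation}\label{eq:embedding}
[v]_{\Ws(B)}^{\frac2s}\aleq\|\nabla v\|_{L^2(B)}^2 .
\end{equation}
\end{proposition}

For $s=1$ the inequality \eqref{eq:embedding} is trivial. Besides these two propositions, we use the following textbook facts.
\begin{enumerate}
\item[(F1)] For $a\in C^\infty(\overline B)$, the solution of $\Delta v=a$ in $B$, $v=0$ on $\partial B$, lies in $C^\infty(\overline B)$, and $\|v\|_{W^{2,2}(B)}\aleq\|a\|_{L^2(B)}$ \cite[Section 8.4]{GT}.
\item[(F2)] For $s\in(0,1]$, the embedding $\Ws(B)\subset L^2(B)$ is compact (Rellich; \cite[Theorem 7.1]{DPV12} for $s<1$).
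\item[(F3)] A locally uniformly bounded sequence of holomorphic functions without zeros in $B$ has a locally uniformly convergent subsequence. Its limit is holomorphic, and is either identically zero or has no zeros (Montel and Hurwitz).
\end{enumerate}

\section{Parallel transport: Proof of the lifting theorem, Theorem~\ref{th:lift}}\label{s:lift}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
If $s<1$, we take $\Pi$ and $b$ from Proposition~\ref{pr:contraction}. If $s=1$, we apply that proposition with the exponent $\frac23$. This is allowed for small $\delta_1$, because $[P]_{W^{\frac23,3}(B)}^3\aleq\|\nabla P\|_{L^2(B)}^2$ by \eqref{eq:embedding}. In both cases $b$ is continuous on $\overline B$ and
\begin{equation}\label{eq:bL2}
\|b\|_{L^2(B)}^2\aleq[P]_{\Ws(B)}^{\frac2s}.
\end{equation}

Let $F_0\in\R^{3\times2}$ be a constant frame for the constant projection $\Pi(\cdot,1)$. Writing a dot for $\partial_t$, we define $F\in C^\infty(\overline B\times[0,1],\R^{3\times2})$ by the linear equation
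\[
\dot F=\dot\Pi F,\qquad F(x,1)=F_0,
\]
and set $f:=F(\cdot,0)$.

Differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi=\dot\Pi(I-\Pi)$. Hence $N:=F-\Pi F$ satisfies
\[
\dot N=-\Pi\dot F=-\Pi\dot\Pi F=-\dot\Pi N .
\]
Since $N$ vanishes at $t=1$, it vanishes identically. Thus
\[
\Pi F=F,\qquad\Pi\dot F=0 .
\]
Abbreviate $F_x=F(x,t)$ and $\Pi_x=\Pi(x,t)$. The last two identities and the symmetry of $\Pi$ yield
\begin{equation}\label{eq:twopoint}
\partial_t\big(F_x^TF_y\big)=\dot F_x^T(\Pi_y-\Pi_x)F_y+F_x^T(\Pi_x-\Pi_y)\dot F_y .
\end{equation}
For $x=y$ this shows that $F^TF\equiv I$. In particular $f$ is a frame for $P$, and $|\dot F|\aleq|\dot\Pi|$.

For general $x,y\in B$ we integrate \eqref{eq:twopoint} in $t$, recalling that $F_x^TF_y=I$ at $t=1$. We estimate $\Pi_x-\Pi_y$ along the segment $x_\tau=x+\tau(y-x)$ and use $2\alpha\beta\le\alpha^2+\beta^2$:
\begin{equation}\label{eq:key}
\begin{split}
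|f(x)^Tf(y)-I|&\aleq|x-y|\int_0^1\int_0^1\big(|\dot\Pi_x|+|\dot\Pi_y|\big)\,|\nabla\Pi(x_\tau,t)|\,dt\,d\tau\\
&\le|x-y|\,b^*(x,y).
\end{split}
\end{equation}

Both estimates now follow. First, dividing \eqref{eq:key} by $|x-y|$ and letting $y\to x$ gives $|f^T\nabla f|\aleq b$. In view of \eqref{eq:bL2}, this bounds $\langle f_1,\nabla f_2\rangle$ as claimed.

Second, splitting $f(y)-f(x)$ into its normal and tangential parts at $x$, we have
\[
f(y)-f(x)=\big(P(y)-P(x)\big)f(y)+f(x)\big(f(x)^Tf(y)-I\big).
\]
As $f$ is bounded, \eqref{eq:key} implies
\[
|f(x)-f(y)|\aleq|P(x)-P(y)|+\min\{1,|x-y|\,b^*(x,y)\}.
\]
For $s<1$, the bound on $[f]_{\Ws(B)}$ follows from \eqref{eq:segment} and \eqref{eq:bL2}. For $s=1$, we divide by $|x-y|$ once more to get $|\nabla f|\aleq|\nabla P|+b$, and use \eqref{eq:bL2}.
\end{proof}

\section{Passing to the limit: Proof of Theorem~\ref{th:main}}\label{s:limit}

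We identify $\R^2$ with $\C$ and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\dbar=\frac12(\partial_1+i\partial_2)$. The product $\xi\cdot\eta=\sum_j\xi_j\eta_j$ on $\C^3$ is complex bilinear.

\begin{lemma}\label{la:factor}
Let $s\in(\frac12,1]$, and let $\Phi\in C^\infty(\overline B,\R^3)$ be a conformal immersion whose tangent projection satisfies $[P]_{\Ws(B)}\le\delta_s$. Then
\begin{equation}\label{eq:factor}
\partial_1\Phi-i\partial_2\Phi=h\,e^w\,(f_1-if_2)\quad\text{in }B,
\end{equation}
where $f$ is a smooth frame for $P$, $w\in C^\infty(\overline B,\C)$, and $h$ is holomorphic without zeros. Moreover,
\[
[f]_{\Ws(B)}+\|w\|_{W^{1,2}(B)}\aleq1,\qquad
\log|h(x)|\aleq\frac{1+\|\nabla\Phi\|_{L^2(B)}}{(1-|x|)^2}\quad\text{for }x\in B.
\]
\end{lemma}

\begin{proof}
Take $f$ from Theorem~\ref{th:lift}. Since $B$ is connected, we may assume, after changing the sign of $f_2$ if necessary, that $(f_1,f_2)$ and $(e_1,e_2)$ have the same orientation everywhere. They then differ by a rotation. With $\xi:=f_1-if_2$, this means that
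\[
\partial_1\Phi-i\partial_2\Phi=g\,\xi
\]
for a smooth complex function $g$ with $|g|=e^\lambda$.

The vector $\dbar(g\xi)=\frac12\Delta\Phi$ is real. From $\xi\cdot\xi=0$ we get $\xi\cdot\dbar(g\xi)=0$, and hence, by conjugation, $\bar\xi\cdot\dbar(g\xi)=0$. Since $\bar\xi\cdot\xi=2$ and $\bar\xi\cdot\dbar\xi=-2i\,f_1\cdot\dbar f_2$, this reads
\[
\dbar g=a\,g,\qquad a:=i\,f_1\cdot\dbar f_2 .
\]
By \eqref{eq:lift} we have $\|a\|_{L^2(B)}\aleq1$. Let $v$ be the solution of $\Delta v=a$ given by (F1), and put $w:=4\partial v$. Then $\dbar w=a$ and $\|w\|_{W^{1,2}(B)}\aleq1$. Consequently $h:=ge^{-w}$ is holomorphic and has no zeros.

Finally, $\log|h|$ is harmonic, and
\[
\log|h|=\lambda-\operatorname{Re}w\le e^\lambda+|w|\le|\nabla\Phi|+|w| .
\]
The mean value property on $B(x,1-|x|)$ gives the upper bound for $\log|h(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\eps_s:=2^{-\frac1s}\delta_s^{\frac2s}$. By \eqref{eq:WP}, Lemma~\ref{la:factor} applies to each $\Phi_k$; call the factors $h_k$, $w_k$ and $f^k$. A weakly convergent sequence is bounded, so the $h_k$ are locally uniformly bounded. By (F2) and (F3), along a subsequence,
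\[
h_k\to h\ \text{ locally uniformly},\qquad w_k\to w\ \text{ a.e.},\qquad f^k\to f\ \text{ a.e.}
\]
Here $f_1,f_2$ are orthonormal almost everywhere. By lower semicontinuity of the norms, $w\in W^{1,2}(B)$ and $f\in\Ws(B)$.

Thus $\partial_1\Phi_k-i\partial_2\Phi_k$ converges almost everywhere to $he^w(f_1-if_2)$. It also converges weakly in $L^2$ to $\partial_1\Phi-i\partial_2\Phi$. The two limits agree by Egorov's theorem, so \eqref{eq:factor} holds for $\Phi$ almost everywhere.

If $h\equiv0$, then $\Phi$ is constant. Otherwise $h$ has no zeros by (F3), and so it has a holomorphic logarithm in $B$. Define real functions $\lambda,\theta\in W^{1,2}_{loc}(B)$ and an orthonormal pair $e_1,e_2$ by
\[
\lambda+i\theta:=w+\log h,\qquad e_1-ie_2:=e^{i\theta}(f_1-if_2).
\]
Then \eqref{eq:factor} says that $\partial_\alpha\Phi=e^\lambda e_\alpha$ almost everywhere. By \eqref{eq:embedding} on smaller discs, $e^{i\theta}\in\Ws_{loc}(B)$. A product of bounded $\Ws$-maps lies in $\Ws$, and therefore $e_1,e_2\in\Ws_{loc}(B,\mathbb S^2)$.
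\end{proof}

\section{Contraction by averaging: Proof of Proposition~\ref{pr:contraction}}\label{s:contraction}

We need an inequality in one variable. Its proof, by splitting and optimizing, is in the manner of Hedberg \cite{H72}.

\begin{lemma}\label{la:onevar}
If $2<p<4$ and $\gamma:(0,1)\to[0,1]$ is measurable, then
\[
\left(\int_0^1\gamma(t)^2\,\frac{dt}{t^2}\right)^2\le\frac{8}{4-p}\int_0^1\gamma(t)^p\,\frac{dt}{t^3}.
\]
\end{lemma}

\begin{proof}
Let $T>0$. Distinguishing whether or not $\gamma^{p-2}\ge t/T$, we find
\[
\gamma^2\le\frac Tt\,\gamma^p+\min\Big\{1,\Big(\frac tT\Big)^{\frac2{p-2}}\Big\}.
\]
Since $\frac2{p-2}>1$, integration against $t^{-2}\,dt$ gives
\[
\int_0^1\gamma^2\,\frac{dt}{t^2}\le T\int_0^1\gamma^p\,\frac{dt}{t^3}+\frac{2}{(4-p)\,T}.
\]
Now take the infimum over $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:contraction}]
Write $p=\frac2s\in(2,4)$. Fix $\rho\in C_c^\infty(B)$ with $\rho\ge0$ and $\int\rho=1$, and let
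\[
Q(x,t):=\int_B\rho(z)\,P\big((1-t)x+tz\big)\,dz,\qquad(x,t)\in\overline B\times[0,1].
\]
As $B$ is convex, $Q$ is well defined and smooth. Moreover $Q(\cdot,0)=P$, and $Q(\cdot,1)$ is constant. For $t>0$ a change of variables gives
\[
Q(x,t)=\int_BK(x,t,y)\,P(y)\,dy,\qquad K(x,t,y):=t^{-2}\rho\Big(x+\frac{y-x}t\Big).
\]
The kernel $K(x,t,\cdot)$ has integral one, and it is supported in the disc
\[
D:=B\big((1-t)x,t\big)\subset B\cap B(x,2t).
\]
It satisfies $|K|\aleq t^{-2}$ and $|\nabla_{x,t}K|\aleq t^{-3}$.

Since $|y-y'|\le2t$ for $y,y'\in D$, H\"older's inequality shows that
\begin{equation}\label{eq:dist}
\begin{split}
\dist(Q(x,t),\G)&\le\fint_D|Q(x,t)-P(y')|\,dy'\\
&\aleq\left(\fint_D\fint_D|P(y)-P(y')|^p\,dy\,dy'\right)^{\frac1p}\aleq[P]_{\Ws(B)}.
\end{split}
\end{equation}
On some neighbourhood of the compact manifold $\G$, the nearest point projection $R$ onto $\G$ is smooth and has bounded derivative. If $[P]_{\Ws(B)}$ is small, then $Q$ takes values in this neighbourhood, and we set $\Pi:=R\circ Q$. This map is smooth, $\Pi(\cdot,0)=P$, and $\Pi(\cdot,1)$ is constant.

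Fix $x\in B$ and let $\gamma(t):=t\,|\nabla_{x,t}\Pi(x,t)|$, so that $b(x)=\int_0^1\gamma^2\,t^{-2}\,dt$. Because $\int\nabla_{x,t}K\,dy=0$, we may subtract $P(x)$ from $P(y)$ when we differentiate $Q$. This yields
\begin{equation}\label{eq:gamma}
\gamma(t)\aleq\fint_D|P(y)-P(x)|\,dy .
\end{equation}
In particular $\gamma\le C$, as $P$ is bounded. We apply Lemma~\ref{la:onevar} to $\gamma/C$, and then use \eqref{eq:gamma} with Jensen's inequality and Fubini's theorem:
\[
\begin{split}
b(x)^2\aleq\int_0^1\gamma^p\,\frac{dt}{t^3}
&\aleq\int_B|P(y)-P(x)|^p\int_{\frac{|x-y|}2}^\infty\frac{dt}{t^5}\,dy\\
&=4\int_B\frac{|P(x)-P(y)|^p}{|x-y|^4}\,dy .\qedhere
\end{split}
\]
\end{proof}

\section{Averages over segments: Proof of Proposition~\ref{pr:segment}}\label{s:segment}

\begin{proof}[Proof of Proposition~\ref{pr:segment}]
Write $p=\frac2s>2$ and extend $b$ by zero to $\R^2$. Then
\[
b^*(x,x+z)=3\int_{[0,1]} b(x+\tau z)\,d\mu(\tau)
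\]
for a fixed probability measure $\mu$ on $[0,1]$. Let $\psi(\sigma):=\sigma^p$ for $0\le\sigma\le1$ and $\psi(\sigma):=1+p(\sigma-1)$ for $\sigma\ge1$. This function is convex, and $\psi(\sigma)\ge\min\{1,\sigma\}^p$. By Jensen's inequality, the left-hand side of \eqref{eq:segment} is at most
\[
\int_{[0,1]}\int_{\R^2}\int_{\R^2}\psi\big(3|z|\,b(x+\tau z)\big)\,dx\,\frac{dz}{|z|^4}\,d\mu(\tau).
\]
A translation in $x$ removes $\tau$. In polar coordinates for $z$, the expression therefore equals
\[
2\pi\int_{\R^2}\int_0^\infty\psi\big(3r\,b(x)\big)\,\frac{dr}{r^3}\,dx=18\pi\,\|b\|_{L^2(B)}^2\int_0^\infty\psi(\sigma)\,\frac{d\sigma}{\sigma^3}.
\]
The last integral is finite because $p>2$, and \eqref{eq:segment} is proved.

For \eqref{eq:embedding}, take $b=|\nabla v|$ and note that $|v(x)-v(y)|\le\min\{4,|x-y|\,b^*(x,y)\}$ for almost every pair $(x,y)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

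\begin{remark}\label{re:coulomb}
\normalfont
Although we did not need it, the construction also gives a Coulomb frame with a quadratic bound on $A:=\langle f_1,\nabla f_2\rangle$.

Let $s<1$ and let $P$ be nonconstant. Subtracting $Q(x,t)$ instead of $P(x)$ in \eqref{eq:gamma} and using \eqref{eq:dist}, we get $\gamma\le C[P]_{\Ws(B)}$. Lemma~\ref{la:onevar}, applied to $\gamma$ divided by this bound, then gives
\[
\|A\|_{L^2(B)}\aleq\|b\|_{L^2(B)}\aleq[P]_{\Ws(B)}^2 .
\]
The same follows for $s=1$ from the Sobolev inequality $[P]_{W^{\frac23,3}(B)}\aleq\|\nabla P\|_{L^2(B)}$.

Now let $\nabla\vartheta$ be the $L^2(B)$-orthogonal projection of $A$ onto gradients, and put $\tilde f_1-i\tilde f_2:=e^{i\vartheta}(f_1-if_2)$. Then $\langle\tilde f_1,\nabla\tilde f_2\rangle=A-\nabla\vartheta$ is divergence free, and its $L^2$-norm is at most that of $A$. By \eqref{eq:embedding}, the frame $\tilde f$ still satisfies \eqref{eq:lift}.
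\end{remark}

\begin{thebibliography}{99}

\bibitem{AS25} L.~Appolloni and B.~Sharp.
A note on moving frames along Sobolev maps and the regularity of weakly harmonic maps.
arXiv:2502.18078, 2025.

\bibitem{BN95} H.~Brezis and L.~Nirenberg.
Degree theory and BMO. I. Compact manifolds without boundaries.
\emph{Selecta Math. (N.S.)}, 1:197--263, 1995.

\bibitem{DPV12} E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, second edition, 1983.

\bibitem{H72} L.~I. Hedberg.
On certain convolution inequalities.
\emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{H02} F.~H\'elein.
\emph{Harmonic maps, conservation laws and moving frames}.
Cambridge University Press, second edition, 2002.

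\bibitem{K50} T.~Kato.
On the adiabatic theorem of quantum mechanics.
\emph{J. Phys. Soc. Japan}, 5:435--439, 1950.

\bibitem{KL12} E.~Kuwert and Y.~Li.
$W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$.
\emph{Comm. Anal. Geom.}, 20:313--340, 2012.

\bibitem{M10} P.~Mironescu.
Decomposition of $\mathbb S^1$-valued maps in Sobolev spaces.
\emph{C. R. Math. Acad. Sci. Paris}, 348:743--746, 2010.

\bibitem{MS95} S.~M\"uller and V.~\v{S}ver\'ak.
On surfaces of finite total curvature.
\emph{J. Differential Geom.}, 42:229--258, 1995.

\bibitem{S21} A.~Schikorra.
Limits of conformal immersions under a bound on a fractional normal curvature quantity.
\emph{Vietnam J. Math.}, 49:281--317, 2021. Theorem numbers refer to arXiv:1812.03494.

\bibitem{SU83} R.~Schoen and K.~Uhlenbeck.
Boundary regularity and the Dirichlet problem for harmonic maps.
\emph{J. Differential Geom.}, 18:253--268, 1983.

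\bibitem{T04} T.~Tao.
Geometric renormalization of large energy wave maps.
\emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, Exp. No.~XI, 2004.

\bibitem{T94} T.~Toro.
Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds.
\emph{J. Differential Geom.}, 39:65--101, 1994.

\bibitem{V62} I.~N. Vekua.
\emph{Generalized analytic functions}.
Pergamon Press, 1962.

\end{thebibliography}

\end{document}
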